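\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ps}{\mathcal{P}_s}
\newcommand{\F}{\mathcal{F}_\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\Lloc}{\Lambda_s^{\mathrm{loc}}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Exact recovery in fractional total variation denoising]{Exact recovery in the fractional total variation denoising model with $L^1$ fidelity}
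\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q20, 52A20, 94A08.}
\keywords{Fractional perimeter, fractional mean curvature, image denoising, Cheeger sets, calibrable sets.}

\begin{document}

\begin{abstract}
We ask when the fractional $s$-total variation model with $L^1$ fidelity leaves its datum unchanged. A bounded set with continuous boundary is recovered for large fidelity if and only if its fractional mean curvature is bounded. For convex sets we compute the exact fidelity threshold, and we prove that the nontrivial solution is always unique and convex. In particular, a convex body has only one $s$-Cheeger set, and convex $s$-calibrable sets are characterized by a curvature bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\ge2$, $s\in(0,1)$, $\Lambda>0$ and $f\in L^1(\R^n)$. This paper concerns the problem
\begin{equation}\label{P}
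\min_{u\in W^{s,1}(\R^n)}\ \frac12\int_{\R^n}\int_{\R^n}\frac{|u(x)-u(y)|}{|x-y|^{n+s}}\de x\de y+\Lambda\int_{\R^n}|u-f|\de x .\tag{$P$}
\end{equation}
In image processing $f$ is a noisy picture, a minimizer is its restoration, and $\Lambda$ is the fidelity parameter. Problem \eqref{P} was studied by Bessas \cite{Bes} as a nonlocal counterpart of the model of Chan and Esedo\=glu \cite{CE}, which in turn modifies that of Rudin, Osher and Fatemi \cite{ROF}. It decouples along level sets into the geometric problems
\begin{equation}\label{GP}
\min_{U\subseteq\R^n}\ \Ps(U)+\Lambda|E\Delta U|,\qquad\text{where}\quad \Ps(U):=\int_U\int_{U^c}\frac{\de x\de y}{|x-y|^{n+s}}\tag{$GP$}
\end{equation}
is the fractional perimeter of Caffarelli, Roquejoffre and Savin \cite{CRS}.

An attractive feature of the $L^1$ fidelity is that a clean image may be returned without any change. This happens for the set $E$ exactly when
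\begin{equation}\label{eq:main}
\Ps(E)\le\Ps(U)+\Lambda|E\Delta U|\qquad\text{for every measurable }U\subseteq\R^n .
\end{equation}
We call the infimum $\Lambda_s(E)\in[0,+\infty]$ of such $\Lambda>0$ the \emph{threshold} of $E$. For $\Lambda>\Lambda_s(E)$ the set $E$ is the only solution of \eqref{GP}. The \emph{local threshold} $\Lloc(E)$ is the infimum of those $\Lambda>0$ for which \eqref{eq:main} holds whenever $|E\Delta U|$ is small enough.

By \cite[Theorem 1.1]{Bes}, the threshold is finite if $\partial E$ is compact and of class $C^{1,1}$. The proof compares $E$ with tangent balls and bounds $\Lambda_s(E)$ in terms of their radius. For convex $E$, the same paper shows that \eqref{GP} has a unique solution for almost every $\Lambda$, and it leaves open whether the $s$-Cheeger set of $E$ is unique \cite[Theorem 4.4 and Remark 4.20]{Bes}. Bessas and Stefani \cite{BS} extended the theory to general kernels and weighted fidelity terms, again with smooth data in the high fidelity results and with uniqueness for almost every $\Lambda$ in the convex case. We are not aware of stronger results on these questions.

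We show that the threshold is governed by the fractional mean curvature
\[
H_E(x):=\mathrm{p.v.}\int_{\R^n}\frac{\chi_{E^c}(y)-\chi_E(y)}{|x-y|^{n+s}}\de y .
\]
Let $\kappa_s(E)$ be the least $\kappa$ such that $H_E\le\kappa$ at the points of $\partial E$ with an exterior tangent ball and $H_E\ge-\kappa$ at those with an interior tangent ball. For smooth sets this is $\max_{\partial E}|H_E|$. Our first result replaces the $C^{1,1}$ assumption by a condition which is both necessary and sufficient.

\begin{thm}[cf.\ Theorem \ref{thm:general}]\label{intro:general}
Let $E$ or $E^c$ be bounded with positive measure, and suppose that $E$ is locally the subgraph of a continuous function. Then \eqref{eq:main} holds for some $\Lambda$ if and only if $\kappa_s(E)<+\infty$. More precisely, if $R$ is the size of the charts,
\[
\kappa_s(E)=\Lloc(E)\le\Lambda_s(E)\le\kappa_s(E)+c(n,s)R^{-s}.
\]
\end{thm}

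Consequently, $C^{1,\alpha}$ regularity guarantees exact recovery if and only if $\alpha>s$. In the plane we obtain a characterization among all bounded measurable sets (Corollary \ref{cor:holder}). The corresponding statement for greyscale data is Theorem \ref{thm:grey}.

For convex data the threshold can be computed. Recall from \cite{BLP} that the \emph{$s$-Cheeger constant} of $E$ is $h_s(E):=\inf\{\Ps(U)/|U|:U\subseteq E,\ |U|>0\}$. The minimizers are the \emph{$s$-Cheeger sets} of $E$, and $E$ is \emph{$s$-calibrable} if it is one of them.

\begin{thm}[cf.\ Theorem \ref{thm:threshold}]\label{intro:threshold}
For every convex body $E\subset\R^n$,
\[
\Lambda_s(E)=\max\Big\{\frac{\Ps(E)}{|E|},\ \sup_{\partial E}H_E\Big\}.
\]
Moreover, $E$ is $s$-calibrable if and only if $\sup_{\partial E}H_E\le\Ps(E)/|E|$.
\end{thm}

This follows from a description of the solutions for all values of $\Lambda$, which also answers the uniqueness question of \cite{Bes}.

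\begin{thm}[cf.\ Theorem \ref{thm:convex}]\label{intro:convex}
Let $E\subset\R^n$ be a convex body. For every $\Lambda\ge h_s(E)$ problem \eqref{GP} has exactly one solution of positive measure. It is convex, it has boundary of class $C^{1,s}$, and it is the largest convex body contained in $E$ whose fractional mean curvature is at most $\Lambda$. In particular, the $s$-Cheeger set of $E$ is unique and convex.
\end{thm}

Neither the graph assumption in Theorem \ref{intro:general} nor convexity in Theorem \ref{intro:threshold} can be dropped: see Remarks \ref{rem:cross} and \ref{rem:twoballs}. For $n\ge3$ we do not decide which sets with non-graphical singularities satisfy \eqref{eq:main}. That question is tied to the classification of minimizing cones, and singular ones exist in high dimension \cite{NP,Pal}.

For the classical perimeter, the calibrability criterion is due to Giusti \cite{Giu} and Bellettini, Caselles and Novaga \cite{BCN} in the plane, and to Alter, Caselles and Chambolle \cite{ACC} in every dimension. Uniqueness of the Cheeger set of a convex body was proved in \cite{CCN,AC}. The proofs in higher dimension rest on concavity maximum principles for local elliptic equations, and our route is different. We prove that fractional mean curvature is convex along Minkowski combinations of a compact set and a convex body, with a quantitative deficit (Lemma \ref{lem:BM}). We then use these combinations as barriers in a sliding argument.

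Some ingredients have known antecedents. The passage to the convex hull is in the spirit of Alvarez, Lasry and Lions \cite{ALL}, and Lemma \ref{lem:BM} is related to the complemented Brunn--Minkowski inequalities of Milman and Rotem \cite{MR}. Preservation of convexity under the fractional curvature flow was proved by Chambolle, Novaga and Ruffini \cite{CNR}. The closest earlier result to the local step of Theorem \ref{intro:general} is the equivalence of viscosity solutions and minimizers among continuous graphs, due to Cozzi and Lombardini \cite{CL}; see also Cabr\'e \cite{Cab}.

The paper is organized as follows. Section \ref{sec:prelim} fixes the notation and collects the tools we need. Section \ref{sec:general} proves Theorem \ref{intro:general} and its consequences. Section \ref{sec:convex} treats convex data.

\section{Notation and preliminary results}\label{sec:prelim}

The letter $c$ denotes positive constants depending only on $n$ and $s$, and $\omega_n:=|B_1|$. All sets are measurable, and sets differing by a null set are identified. We put
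\begin{gather*}
k(y):=|y|^{-n-s},\qquad \mu(A):=\int_Ak(y)\de y,\qquad L(A,A'):=\int_A\int_{A'}k(x-y)\de y\de x,\\
\spt U:=\{x:|U\cap B_r(x)|>0\text{ for all }r>0\},\qquad \partial U:=\spt U\cap\spt U^c .
\end{gather*}
Thus $\mu(B_r^c)=n\omega_nr^{-s}/s$. A set is \emph{admissible} if it or its complement is bounded and has positive measure. A compact set $K$ is \emph{regular} if $K=\spt K\neq\emptyset$. Distances, convex hulls and Minkowski sums always refer to this representative. A \emph{convex body} is a compact convex set with nonempty interior.

Expanding the integrals gives
\begin{equation}\label{eq:submod}
\Ps(U\cap V)+\Ps(U\cup V)+2L(U\setminus V,V\setminus U)=\Ps(U)+\Ps(V).
\end{equation}
We shall use the following known facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:compact} If $B$ is a ball, $W^{s,1}(B)$ embeds compactly in $L^1(B)$ \cite[Theorem 7.1]{DPV}. Together with Fatou's lemma, this yields the existence of all the minimizers considered below.
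\item\label{F:convex} If $C$ is convex and $|U|<+\infty$, then $\Ps(U\cap C)\le\Ps(U)$ \cite[Lemma B.1]{FFMMM}.
\item\label{F:density} If $U$ is bounded and $\Lambda_s(U)<+\infty$, then $|U\cap B_r(x)|\ge cr^n$ for $x\in\partial U$ and small $r$ \cite[Lemma 3.1]{FFMMM}. By Lebesgue's density theorem, $U$ then coincides with $\spt U$.
\item\label{F:reg} If $E$ is admissible and $\Lambda_s(E)<+\infty$, then $\partial E$ is of class $C^1$ outside a closed set of Hausdorff dimension at most $n-3$, which is empty for $n=2$ \cite{DVV,SV}.
\item\label{F:levels} For $u\in L^1(\R^n)$, the energy in \eqref{P} equals
\[
\int_\R\Big(\Ps(\{u>t\})+\Lambda\big|\{u>t\}\Delta\{f>t\}\big|\Big)\de t .
\]
If $u$ solves \eqref{P}, then $\{u>t\}$ solves \eqref{GP} with $E=\{f>t\}$ for every $t\ne0$ \cite[Section 3]{Bes}. If $f=\chi_E$, then $u$ solves \eqref{P} if and only if $0\le u\le1$ and $\{u>t\}$ solves \eqref{GP} for all $t\in(0,1)$ \cite[Propositions 3.14 and 4.1]{Bes}.
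\item\label{F:cheeger} Every convex body has an $s$-Cheeger set \cite[Proposition 5.3]{BLP}.
\end{enumerate}

Next we define the curvature of a nonsmooth set. For $\rho>0$, the function
\[
H^\rho_U(x):=\int_{\{|y-x|>\rho\}}(\chi_{U^c}-\chi_U)(y)\,k(y-x)\de y
\]
is continuous on $\R^n$. For a unit vector $\nu$ let $\Pi_\nu:=\{y:y\cdot\nu<0\}$. The complement of $\Pi_\nu\cup B_r(r\nu)$ is $\{0\le y\cdot\nu\le|y|^2/(2r)\}$, so polar coordinates give
\begin{equation}\label{eq:cusp}
\mu\big(B_\rho\setminus(\Pi_\nu\cup B_r(r\nu))\big)\le c\,\rho^{1-s}/r .
\end{equation}
We say that $U$ is \emph{touched} at $x\in\spt U$, with normal $\nu$, if $|U\cap B_r(x+r\nu)|=0$ for some $r>0$. In this case, by the symmetry of $k$,
\begin{equation}\label{eq:H}
H_U(x):=\lim_{\rho\to0}H_U^\rho(x)=2\mu\big(\Pi_\nu\setminus(U-x)\big)-2\mu\big((U-x)\setminus\Pi_\nu\big)\in(-\infty,+\infty],
\end{equation}
the last measure being finite by \eqref{eq:cusp}.

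\begin{defn}
For admissible $E$ we set
\[
\kappa_s^+(E):=\sup\{H_E(x):E\text{ is touched at }x\},\qquad \kappa_s(E):=\max\{\kappa_s^+(E),\kappa_s^+(E^c)\}.
\]
\end{defn}

Note that $\kappa_s(E)>0$, because a bounded set has positive curvature at a point of its support farthest from the origin. For $\lambda\in\R$ and $A\subseteq U$ of finite measure, we shall often consider the inequality
\begin{equation}\label{eq:S}
L(A,U^c)\le L(A,U\setminus A)+\lambda|A| .
\end{equation}
When it holds, we say that the pair $(U,A)$ satisfies $(S_\lambda)$. If $\Ps(U)<+\infty$, this is equivalent to $\Ps(U)\le\Ps(U\setminus A)+\lambda|A|$.

The following Euler--Lagrange inequality goes back to \cite{CRS}; see also \cite{DVV}. We include the short proof, which follows Cabr\'e \cite{Cab}.

\begin{lemma}[Euler--Lagrange inequality]\label{lem:EL}
Let $U$ be touched at $x_0$. If $(U,A)$ satisfies $(S_\lambda)$ for every $A\subseteq U$ contained in some fixed neighbourhood of $x_0$, then $H_U(x_0)\le\lambda$.
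\end{lemma}

\begin{proof}
After shrinking the touching ball $B_r(z)$, we may assume that its closure meets $\spt U$ only at $x_0$. The sets $A=U\cap B_{r+\eps}(z)$ have positive measure and shrink to $x_0$ as $\eps\to0$. Moreover $L(A,U\setminus A)\le\Ps(B_{r+\eps})$, so for small $\eps$ both sides of \eqref{eq:S} are finite.

Let $\sigma(x,y):=\sign(|x-z|-|y-z|)$. For $x\in A$ we have $(\chi_{U^c}-\chi_{U\setminus A})(y)\ge\sigma(x,y)\chi_{A^c}(y)$. Since $\sigma$ is antisymmetric, for $0<\eta<\rho$ we obtain
\begin{align*}
\int_A\int_{\{\eta<|y-x|<\rho\}}(\chi_{U^c}-\chi_{U\setminus A})(y)\,k(y-x)\de y\de x
&\ge\int_A\int_{\{\eta<|y-x|<\rho\}}\sigma(x,y)\,k(y-x)\de y\de x\\
&\ge-c\,\rho^{1-s}r^{-1}|A| .
\end{align*}
The last step is \eqref{eq:cusp} applied to the ball $B_{|x-z|}(z)$, whose radius is at least $r$. Letting $\eta\to0$ and adding the region $|y-x|>\rho$, we find
\[
\lambda|A|\ge L(A,U^c)-L(A,U\setminus A)\ge\int_AH_U^\rho(x)\de x-c\,\rho^{1-s}r^{-1}|A| .
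\]
Divide by $|A|$, and send first $\eps$ and then $\rho$ to zero.
\end{proof}

\begin{lemma}[Comparison]\label{lem:comp}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $X$ is touched at $p$ and $Y$ is touched at $q$, then
\[
H_X(p)+H_Y(q)\ge-2\mu\big((X-p)\cap(Y-q)\big).
\]
\item If $X,Y$ are closed and $0<|v|\le\dist(X,Y)$, then $|(X+v)\cap Y|=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), integrate the inequality $2-2\chi_{X-p}-2\chi_{Y-q}\ge-2\chi_{(X-p)\cap(Y-q)}$ against $k$ over $B_\rho^c$ and let $\rho\to0$. For (ii), note that $X+tv$ is disjoint from $Y$ for $0<t<1$, and that translations are continuous in $L^1_{\mathrm{loc}}$.
\end{proof}

\section{High fidelity and fractional mean curvature}\label{sec:general}

\begin{defn}
A set $E$ has \emph{continuous boundary at scale $R>0$} if the following holds for every $x_0\in\partial E$. There are $h\ge R$, orthonormal coordinates $(x',x_n)$ centred at $x_0$, and a continuous function $\varphi:\{|x'|<R\}\to(-h,h)$ with $\varphi(0)=0$, such that $E$ coincides with $\{x_n<\varphi(x')\}$ in the cylinder $Q:=\{|x'|<R,\ |x_n|<2h\}$.
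\end{defn}

This condition is invariant under complementation. By compactness, every admissible set which is locally the subgraph of a continuous function satisfies it for some $R$.

\begin{thm}\label{thm:general}
Every admissible set $E$ satisfies $\kappa_s(E)\le\Lloc(E)\le\Lambda_s(E)$. If $E$ has continuous boundary at scale $R$, then
\[
\Lloc(E)=\kappa_s(E)\qquad\text{and}\qquad\Lambda_s(E)\le\kappa_s(E)+c\,R^{-s}.
\]
\end{thm}

Finiteness of $\Ps(E)$ is not assumed. The proof rests on two lemmas. The first handles perturbations near a boundary point.

\begin{lemma}[Local minimality]\label{lem:local}
Let $E$ be admissible with continuous boundary at scale $R$, and let $x_0\in\partial E$. There is a function $\eta:(0,R/8]\to[0,2\mu(B_{R/4}^c)]$ with $\eta(0^+)=0$ such that, if $\Lambda>\kappa_s(E)+\eta(r)$, then $(E,A)$ satisfies $(S_\Lambda)$ for every $A\subseteq E\cap B_r(x_0)$.
\end{lemma}

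\begin{proof}
We work in the coordinates centred at $x_0$ and define
\[
\eta(r):=2\sup\Big\{\mu\big([(E-p)\setminus(E-q)]\setminus B_{R/4}\big):\ |q|\le r,\ p=(p',\varphi(p')),\ |p'|\le2r\Big\}.
\]
Clearly $\eta\le2\mu(B_{R/4}^c)$. As $r\to0$, the points $p$ and $q$ tend to $0$ uniformly. Since $E$ or $E^c$ has finite measure, $|(E-p)\setminus(E-q)|\to0$, and hence $\eta(r)\to0$.

Let $\Lambda>\kappa_s(E)+\eta(r)$. Among all $A\subseteq E\cap B_r$ we minimize
\[
J(A):=L(A,E\setminus A)+L\big((E\cap B_r)\setminus A,E^c\big)+\Lambda|A| .
\]
We have $J(E\cap B_r)\le\Ps(B_r)+\Lambda|B_r|<+\infty$, and $2J(A)$ bounds the $W^{s,1}(B_r)$ seminorm of $\chi_{E\setminus A}$. So a minimizer $A$ exists by \ref{F:compact}. If $|A|=0$, the inequality $J(\emptyset)\le J(\cdot)$ is the assertion of the lemma.

Suppose that $|A|>0$, and put $W:=E^c\cup A$. For $A'\subseteq A$, the inequality $J(A)\le J(A\setminus A')$ reads
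\begin{equation}\label{eq:Wsub}
L(A',W^c)\le L(A',W\setminus A')-\Lambda|A'| .
\end{equation}
Let $\psi(x):=\varphi(x')-x_n$, $S:=\spt A$ and $t_0:=\max_S\psi$. Then $t_0>0$, as the graph of $\varphi$ is a null set. By uniform continuity we can fix $t\in(t_0,t_0+r)$ such that
\begin{equation}\label{eq:unif}
|\psi(x)-\psi(y)|<t_0\qquad\text{whenever}\quad|x'|,|y'|\le3R/4\quad\text{and}\quad|x-y|\le t-t_0 .
\end{equation}
The closed set $G:=\{|x'|\le3R/4,\ \psi\ge t\}$ has distance $\delta\in(0,t-t_0]$ from $S$. Choose $z\in G$ and $q\in S$ with $|z-q|=\delta$. Then $|z|<2r\le R/4$ and $z$ is not interior to $G$, so $\psi(z)=t$. Thus $p:=z+te_n$ lies on the graph of $\varphi$, and $|p'|\le 2r$. The balls $B_{R/4}(p)$ and $B_{R/2}$ are contained in $Q$.

Since $B_\delta(q)$ is disjoint from $G$, the ball $B_\delta(q+te_n)$ lies above the graph. Hence $E$ is touched at $p$, and $H_E(p)\le\kappa_s(E)$. By \eqref{eq:unif}, $\psi>0$ on the closure of $B_\delta(z)$. Therefore $B_\delta(z)$ meets neither $E^c$ nor $S$, so that $W$ is touched at $q$. For the same reason $W$ coincides with $A$ near $q$. Then \eqref{eq:Wsub} and Lemma \ref{lem:EL} give $H_W(q)\le-\Lambda$.

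It remains to estimate $(E-p)\cap(W-q)$. For almost every $y\in(E-p)\cap B_{R/4}$ we have $z+y\in G$. It follows that $q+y\in E$ by \eqref{eq:unif}, and that $q+y\notin S$ by Lemma \ref{lem:comp}(ii), again for almost every such $y$. So $(E-p)\cap(W-q)$ is negligible in $B_{R/4}$. Outside $B_{R/4}$ the set $W-q$ coincides with $E^c-q$, because $2r\le R/4$. Lemma \ref{lem:comp}(i) now yields
\[
\kappa_s(E)-\Lambda\ge H_E(p)+H_W(q)\ge-\eta(r),
\]
contrary to the choice of $\Lambda$.
\end{proof}

The second lemma passes from small perturbations to arbitrary ones, and needs no regularity. For $r,m>0$ let
\[
\Theta_r(m):=\sup_{|F|\le m}\int_F\min\{1,n|y|/r\}\,k(y)\de y .
\]
The integrand has integral $c\,r^{-s}$ over $\R^n$. Hence $\Theta_r\le c\,r^{-s}$ and $\Theta_r(0^+)=0$.

\begin{lemma}[Gluing]\label{lem:glue}
Suppose that $(E,A)$ satisfies $(S_\Lambda)$ for every $A\subseteq E$ with $\diam A\le r$. Then every $A\subseteq E$ of finite measure satisfies
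\[
L(A,E^c)\le L(A,E\setminus A)+\big(\Lambda+\Theta_r(|A|)\big)|A| .
\]
\end{lemma}

\begin{proof}
Cut $A$ into pieces $A_i$ using the grid of cubes of side $\ell=r/\sqrt n$ with a vertex at $\xi$. Summing $(S_\Lambda)$ over the pieces gives
\[
L(A,E^c)\le L(A,E\setminus A)+\Lambda|A|+\sum_iL(A_i,A\setminus A_i).
\]
Now average over $\xi\in[0,\ell]^n$. The proportion of grids separating two given points $x,y$ is at most $\min\{1,\sum_j|x_j-y_j|/\ell\}\le\min\{1,n|x-y|/r\}$. So the mean of the last sum is at most $\Theta_r(|A|)\,|A|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\Lambda>\Lloc(E)$. Since $E$ can be approximated in measure by sets of finite $s$-perimeter, $\Ps(E)$ is finite. Then $(E,A)$ and $(E^c,A)$ satisfy $(S_\Lambda)$ for subsets $A$ of small measure, and Lemma \ref{lem:EL} gives $\kappa_s(E)\le\Lambda$. This proves the first assertion.

Assume now that $E$ has continuous boundary at scale $R$ and that $\kappa_s(E)<+\infty$. Fix $\Lambda>\kappa_s(E)$. By Lemma \ref{lem:local} and the compactness of $\partial E$, there is $d>0$ such that $(E,A)$ satisfies $(S_\Lambda)$ whenever $A\subseteq E\cap B_{2d}(x_0)$ for some $x_0\in\partial E$. If $\Lambda>\kappa_s(E)+2\mu(B_{R/4}^c)$, we may take $d=R/16$.

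Let $r:=2^{-2-1/s}d$, and let $A\subseteq E$ have positive measure and diameter at most $r$. Pick $y\in\spt A$. If $\dist(y,\partial E)<d$, then $(S_\Lambda)$ holds by the choice of $d$. Otherwise $B_d(y)\subseteq E$, and for $x\in A$ we have
\[
\int_{E\setminus A}k(x-w)\de w\ge\mu(B_{2r}^c)-\mu(B_{d/2}^c)=\mu(B_{d/2}^c)\ge\int_{E^c}k(x-w)\de w .
\]
So $(S_\Lambda)$ holds in this case too, and Lemma \ref{lem:glue} applies to $E$. The same argument applies to $E^c$, and we may use the same $d$ for both.

Taking as $A$ the bounded one of $E$ and $E^c$ shows that $\Ps(E)<+\infty$. Finally, let $|E\Delta U|\le m$ and $\Ps(U)<+\infty$. By \eqref{eq:submod} and Lemma \ref{lem:glue}, used for the pairs $(E,E\setminus U)$ and $(E^c,U\setminus E)$,
\[
\Ps(E)-\Ps(U)\le\big[\Ps(E)-\Ps(E\cap U)\big]+\big[\Ps(E)-\Ps(E\cup U)\big]\le\big(\Lambda+\Theta_r(m)\big)|E\Delta U| .
\]
Letting $m\to0$ gives $\Lloc(E)\le\Lambda$. The choice $d=R/16$ and the bound $\Theta_r\le c\,r^{-s}$ give the estimate for $\Lambda_s(E)$.
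\end{proof}

\begin{cor}\label{cor:holder}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $E$ is admissible and $\partial E$ is of class $C^{1,\alpha}$ with $\alpha>s$, then $\Lambda_s(E)<+\infty$.
\item For $1<p\le2$, the set $E_p:=\{\sum_i|x_i|^p\le1\}$, whose boundary is of class $C^{1,p-1}$, has finite threshold if and only if $p>1+s$. So (i) fails for $\alpha=s$.
\item If $n=2$, an admissible set $E$ has finite threshold if and only if $\partial E$ is of class $C^1$ and $\kappa_s(E)<+\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) For $x\in\partial E$ with outer normal $\nu$, the set $(E-x)\Delta\Pi_\nu$ is contained near the origin in $\{|y\cdot\nu|\le M|y|^{1+\alpha}\}$, uniformly in $x$. Its $\mu$-measure is therefore uniformly bounded, and $\kappa_s(E)<+\infty$ by \eqref{eq:H}.

(ii) By Bernoulli's inequality, $\{|y'|<1,\ -|y_1|^p/p<y_n<0\}$ is disjoint from $E_p-e_n$. Its $\mu$-measure is comparable to $\int_0^1r^{p-2-s}\de r$, so $H_{E_p}(e_n)=+\infty$ if $p\le1+s$. The case $p>1+s$ follows from (i).

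(iii) Combine Theorem \ref{thm:general} with \ref{F:reg}.
\end{proof}

\begin{remark}[Bounded curvature alone is not enough]\label{rem:cross}
Let $D_1=B_1(0)$, $D_2=B_1(\sqrt2e_1)$ and $E=D_1\Delta D_2$. The two spheres meet orthogonally. Then $\partial E$ is singular along an $(n-2)$-sphere, so $\Lambda_s(E)=+\infty$ by \ref{F:reg}. We claim that nevertheless $\kappa_s(E)<+\infty$.

Neither $E$ nor $E^c$ is touched at the singular points, so by symmetry it suffices to consider $x\in\partial D_1\setminus\partial D_2$. Let $X$ be the one of $D_2$, $D_2^c$ that does not contain $x$. Since $\chi_{E^c}-\chi_E=(\chi_{D_1^c}-\chi_{D_1})(\chi_{D_2^c}-\chi_{D_2})$, we have
\[
\pm H_E(x)=H_{D_1}(x)-2\int_X(\chi_{D_1^c}-\chi_{D_1})(y)\,k(y-x)\de y .
\]
The inversion $y\mapsto y/|y|^2$ preserves $X$ and turns the integral into
\[
\int_{X\cap D_1}(|y|^{s-n}-1)\,k(y-x)\de y .
\]
This is bounded uniformly in $x$, because $0\le|y|^{s-n}-1\le c|y-x|$ for $1/2<|y|<1$.
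\end{remark}

We close the section with greyscale data. For $E=\emptyset$ and $E=\R^n$ we have $\Lambda_s(E)=0$, and we set $\kappa_s(E):=0$. For $f\in L^1(\R^n)$ let
\[
\Lambda_s(f):=\esssup_{t\in\R}\Lambda_s(\{f>t\}).
\]

\begin{thm}[High fidelity]\label{thm:grey}
The datum $f$ solves \eqref{P} if and only if $\Lambda\ge\Lambda_s(f)$, and it is the only solution if $\Lambda>\Lambda_s(f)$. Suppose moreover that almost every superlevel set of $f$ is empty, equal to $\R^n$, or admissible with continuous boundary at a fixed scale $R$. Then
\[
\kappa\le\Lambda_s(f)\le\kappa+c\,R^{-s},\qquad\text{where}\quad\kappa:=\esssup_{t\in\R}\kappa_s(\{f>t\}).
\]
\end{thm}

\begin{proof}
If $f$ is a solution, then $\Lambda\ge\Lambda_s(f)$ by \ref{F:levels}. Conversely, let $\Lambda\ge\Lambda_s(f)$. For every $u$ and almost every $t$, the integrand in \ref{F:levels} is at least
\[
\Ps(\{f>t\})+\big(\Lambda-\Lambda_s(f)\big)\big|\{u>t\}\Delta\{f>t\}\big| .
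\]
So the energy of $u$ is at least that of $f$ plus $(\Lambda-\Lambda_s(f))\|u-f\|_{L^1}$. Taking $u=0$ shows that $f\in W^{s,1}(\R^n)$, and the first assertion follows. The second is Theorem \ref{thm:general} applied to each level.
\end{proof}

\section{Convex data}\label{sec:convex}

A convex body $C$ is touched at every $x\in\partial C$, with any outer unit normal $\nu$. In terms of the chord length $\ell_C(x,\theta):=\max\{r\ge0:x+r\theta\in C\}$, formula \eqref{eq:H} takes the well-known form
\begin{equation}\label{eq:chord}
H_C(x)=\frac2s\int_{\mathbb S^{n-1}\cap\Pi_\nu}\ell_C(x,\theta)^{-s}\de\theta .
\end{equation}
In particular $H_C>0$, and hence $\kappa_s(C)=\kappa_s^+(C)=\sup_{\partial C}H_C$.

Throughout this section $E$ is a convex body. By \ref{F:convex}, the solutions of \eqref{GP} are exactly the minimizers of
\[
\F(U):=\Ps(U)-\Lambda|U|\qquad\text{among all }U\subseteq E .
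\]
Every solution $U$ satisfies $\Lambda_s(U)\le\Lambda$, by the triangle inequality. If $|U|>0$, then by \ref{F:density} we may and shall take $U$ to be a regular compact set, and Theorem \ref{thm:general} gives
\begin{equation}\label{eq:solcurv}
\kappa_s^+(U)\le\Lambda .
\end{equation}

\begin{thm}\label{thm:convex}
Let $E$ be a convex body. For every $\Lambda\ge h_s(E)$ problem \eqref{GP} has exactly one solution $U_\Lambda$ of positive measure. It is a convex body with boundary of class $C^{1,s}$, it satisfies $\kappa_s(U_\Lambda)\le\Lambda$, and it contains every convex body $C\subseteq E$ with $\kappa_s(C)\le\Lambda$. For $\Lambda=h_s(E)$ it is the only $s$-Cheeger set of $E$. The set of solutions of \eqref{P} with $f=\chi_E$ is
\begin{enumerate}[label=(\roman*)]
\item $\{0\}$, if $\Lambda<h_s(E)$;
\item $\{a\chi_{U_\Lambda}:0\le a\le1\}$, if $\Lambda=h_s(E)$;
\item $\{\chi_{U_\Lambda}\}$, if $\Lambda>h_s(E)$.
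\end{enumerate}
\end{thm}

We prepare the proof with three geometric lemmas and a sliding principle.

\begin{lemma}[Convex hull]\label{lem:hull}
If $K$ is a regular compact set, then $\kappa_s(\co K)\le\kappa_s^+(K)$.
\end{lemma}

\begin{proof}
Let $C=\co K$, and let $\nu$ be an outer normal to $C$ at $y\in\partial C$. Then $y=\sum_it_ix_i$ is a convex combination, with $t_i>0$, of points $x_i\in K$ on the supporting hyperplane. Both $K$ and $C$ are touched at $x_i$ with normal $\nu$, and $H_C(x_i)\le H_K(x_i)$ because $K\subseteq C$. The function $\ell_C(\cdot,\theta)$ is concave on $C$, while $r\mapsto r^{-s}$ is convex and decreasing. So \eqref{eq:chord} gives $H_C(y)\le\sum_it_iH_C(x_i)\le\kappa_s^+(K)$.
\end{proof}

The next inequality is the heart of the proof. The set $K$ is not assumed to be convex.

\begin{lemma}[Curvature of Minkowski combinations]\label{lem:BM}
Let $K$ be a regular compact set and $C$ a convex body, both of diameter at most $D$, and let $t\in(0,1)$. Suppose that $K_t:=(1-t)K+tC$ is touched at $z=(1-t)x+ty$, where $x\in K$ and $y\in C$. Then $K$ is touched at $x$, $C$ is touched at $y$, and
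\[
H_{K_t}(z)\le(1-t)H_K(x)+tH_C(y)-\frac{t(1-t)}{2n\omega_nD^{2n+s}}\,\big|(K-x)\Delta(C-y)\big|^2 .
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the normal at $z$. Put $X:=K-x$, $Y:=C-y$ and $Z:=K_t-z=(1-t)X+tY$. Since $Z$ contains $(1-t)X$ and $tY$, both $X$ and $Y$ are touched at $0$ with normal $\nu$. By convexity, $Y\subseteq\overline{\Pi_\nu}$. We may assume that $H_K(x)$ and $H_C(y)$ are finite.

For $\theta\in\mathbb S^{n-1}$ write $X_\theta:=\{r>0:r\theta\in X\}$ and $X_\theta^c:=(0,\infty)\setminus X_\theta$, and likewise for $Y$ and $Z$. With $m(I):=\int_Ir^{-1-s}\de r$, formula \eqref{eq:H} becomes
\begin{equation}\label{eq:polar}
\tfrac12H_X(0)=\int_{\{\theta\cdot\nu<0\}}m(X_\theta^c)\de\theta-\int_{\{\theta\cdot\nu>0\}}m(X_\theta)\de\theta ,
\end{equation}
and the same holds for $Y$ and $Z$. Let $w(\theta):=|X_\theta\Delta Y_\theta|\le D$.

If $\theta\cdot\nu>0$, then $Y_\theta=\emptyset$ and $Z_\theta\supseteq(1-t)X_\theta$. Hence
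\begin{equation}\label{eq:upper}
m(Z_\theta)\ge(1-t)^{-s}m(X_\theta)\ge m(X_\theta)\ge(1-t)\,m(X_\theta)+tD^{-2-s}w(\theta)^2 .
\end{equation}

For almost every $\theta$ with $\theta\cdot\nu<0$, we have $m(X_\theta^c)<+\infty$ and $Y_\theta=(0,b]$ for some $b\in(0,D]$. The set $Z_\theta$ contains both $(0,tb]$ and $(1-t)X_\theta+tb$. Therefore $Z_\theta^c\subseteq(1-t)X_\theta^c+tb$, and a change of variable gives
\[
m(Z_\theta^c)\le(1-t)\,m(X_\theta^c)+(1-t)\int_{X_\theta^c}\zeta(r)\de r,\qquad\zeta(r):=\big((1-t)r+tb\big)^{-1-s}-r^{-1-s}.
\]
The function $\zeta$ is negative on $(0,b)$ and positive on $(b,\infty)$, so
\[
\int_{X_\theta^c}\zeta\de r=\int_b^\infty\zeta\de r-\int_{X_\theta\Delta Y_\theta}|\zeta|\de r .
\]
Direct integration gives $(1-t)\int_b^\infty\zeta\de r=tb^{-s}/s=t\,m(Y_\theta^c)$. By the mean value theorem, $|\zeta(r)|\ge tD^{-2-s}|r-b|$ on $(0,D]$. Also $\int_I|r-b|\de r\ge|I|^2/4$ for every measurable $I$. We conclude that
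\begin{equation}\label{eq:lower}
m(Z_\theta^c)\le(1-t)\,m(X_\theta^c)+t\,m(Y_\theta^c)-\tfrac14t(1-t)D^{-2-s}w(\theta)^2 .
\end{equation}

Inserting \eqref{eq:upper} and \eqref{eq:lower} into \eqref{eq:polar}, we obtain
\[
H_Z(0)\le(1-t)H_X(0)+tH_Y(0)-\tfrac12t(1-t)D^{-2-s}\int_{\mathbb S^{n-1}}w^2\de\theta .
\]
Finally, $|X\Delta Y|\le D^{n-1}\int w\de\theta$, so that $|X\Delta Y|^2\le n\omega_nD^{2n-2}\int w^2\de\theta$.
\end{proof}

\begin{lemma}[Regularity]\label{lem:C1s}
If $C$ is a convex body with $\kappa_s(C)<+\infty$, then $\partial C$ is of class $C^{1,s}$.
\end{lemma}

\begin{proof}
Let $\nu_x,\nu_y$ be outer unit normals at $x,y\in\partial C$, forming an angle $\beta\in(0,\pi]$. Since $(x-y)\cdot\nu_x\ge0$, we have $(y-x)\cdot\nu_y\le(y-x)\cdot(\nu_y-\nu_x)\le\beta|x-y|$. Hence $\ell_C(x,\theta)\le\beta|x-y|/(\theta\cdot\nu_y)$ whenever $\theta\cdot\nu_y>0$. Moreover,
\[
\int_{\{\theta\cdot\nu_x<0<\theta\cdot\nu_y\}}(\theta\cdot\nu_y)^s\de\theta=c\int_0^\beta\sin^s\tau\de\tau\ge c\,\beta^{1+s}.
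\]
By \eqref{eq:chord}, it follows that $x\ne y$ and $\beta\le c\,\kappa_s(C)|x-y|^s$. So the outer normal is unique and $s$-H\"older continuous.
\end{proof}

\begin{lemma}[Sliding]\label{lem:slide}
Let $U$ be a solution of \eqref{GP} of positive measure. Let $(K_t)_{0\le t\le T}$ be regular compact subsets of $E$, depending continuously on $t$ in the Hausdorff distance, with $K_0=U$. Suppose that there is $\gamma>0$ such that
\[
H_{K_t}(z)\le\Lambda-\gamma\dist(z,U)\qquad\text{whenever $t>0$ and $K_t$ is touched at $z$.}
\]
Then $K_t\subseteq U$ for every $t\in[0,T]$.
\end{lemma}

\begin{proof}
Put $g:=\gamma\dist(\cdot,U)$ and, for $\eps>0$, $E_\eps:=E+\overline{B_\eps}$. Let $V$ minimize
\[
\mathcal G(V):=\Ps(V)+\int_V(g-\Lambda-2\gamma\eps)\de x\qquad\text{among all }V\subseteq E_\eps ,
\]
and set $W:=\spt V^c$.

\emph{Step 1: $\dist(U,W)\ge\eps$.} For $|v|<\eps$ let $U_v:=U+v\subseteq E_\eps$. The minimality of $U$ and that of $V$ give, respectively,
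\begin{align*}
\Ps(U_v)&\le\Ps(U_v\cap V)+\Lambda|U_v\setminus V|,\\
\Ps(V)&\le\Ps(U_v\cup V)+\int_{U_v\setminus V}(g-\Lambda-2\gamma\eps)\de x .
\end{align*}
Add these inequalities, and use \eqref{eq:submod} and the bound $g\le\gamma\eps$ on $U_v$. We get $0\le-\gamma\eps|U_v\setminus V|$, so $|U_v\setminus V|=0$. By Fubini's theorem,
\[
\int_{V^c}|U\cap B_\eps(x)|\de x=\int_{B_\eps}|U_v\setminus V|\de v=0 .
\]
Since $U$ is regular, $\dist(x,U)\ge\eps$ for almost every $x\in V^c$, and hence for every $x\in W$.

\emph{Step 2: $K_t\subseteq V$ for all $t$.} It suffices to show that $\dist(K_t,W)>\eps/2$ for all $t$. If this fails, by Step 1 and continuity there are $t>0$, $z\in K_t$ and $q\in W$ with
\[
|z-q|=\dist(K_t,W)=\eps/2 .
\]
Then $K_t$ is touched at $z$ by $B_{\eps/2}(q)$, and $V^c$ is touched at $q$ by $B_{\eps/2}(z)$. Both parts of Lemma \ref{lem:comp} together give $H_{K_t}(z)+H_{V^c}(q)\ge0$.

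On the other hand, the ball $B_{\eps/2}(q)$ lies in $E_\eps$, and $g\le g(z)+\gamma\eps$ on it. For $A\subseteq V^c\cap B_{\eps/2}(q)$, the inequality $\mathcal G(V)\le\mathcal G(V\cup A)$ therefore implies
\[
\Ps(V^c)\le\Ps(V^c\setminus A)+\big(g(z)-\Lambda-\gamma\eps\big)|A| .
\]
By Lemma \ref{lem:EL}, $H_{V^c}(q)\le g(z)-\Lambda-\gamma\eps$. Since $H_{K_t}(z)\le\Lambda-g(z)$, the sum of the two curvatures is at most $-\gamma\eps$, a contradiction.

\emph{Step 3: the limit $\eps\to0$.} As $g=0$ on $U$, we have $\mathcal G(V)\le\mathcal G(U)\le\F(U)$. By \ref{F:convex} and the minimality of $U$,
\[
\F(V)\ge\F(V\cap E)-\Lambda|V\setminus E|\ge\F(U)-\Lambda|E_\eps\setminus E| .
\]
Together with Step 2, these inequalities give
\[
\int_{K_t}g\de x\le\int_Vg\de x=\mathcal G(V)-\F(V)+2\gamma\eps|V|\le\Lambda|E_\eps\setminus E|+2\gamma\eps|E_\eps| .
\]
The right-hand side tends to $0$ with $\eps$. Since $g$ is continuous and $K_t$ is regular, $g$ vanishes on $K_t$. That is, $K_t\subseteq U$.
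\end{proof}

\begin{prop}\label{prop:contain}
Let $U$ be a solution of \eqref{GP} of positive measure, and let $C\subseteq E$ be a convex body with $\kappa_s(C)\le\Lambda$. Then $C\subseteq U$.
\end{prop}

\begin{proof}
Let $\alpha:=\min_{v\in\R^n}|U\Delta(C+v)|$. The minimum exists, because this function of $v$ is continuous and equals $|U|+|C|$ for large $|v|$.

If $\alpha=0$, then $C$ is a translate of $U$ contained in $E$, so it also minimizes $\F$. By \eqref{eq:submod},
\[
\F(U\cap C)+\F(U\cup C)+2L(U\setminus C,C\setminus U)=2\F(U).
\]
Minimality forces $L(U\setminus C,C\setminus U)=0$, so one of the two sets contains the other. As they have the same measure, $C=U$.

If $\alpha>0$, let $D:=\diam E$ and $K_t:=(1-t)U+tC$ for $0\le t\le1/2$. These are regular compact subsets of $E$, they depend continuously on $t$, and $\dist(z,U)\le tD$ for $z\in K_t$. If $t>0$ and $K_t$ is touched at $z$, then Lemma \ref{lem:BM} and \eqref{eq:solcurv} give
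\[
H_{K_t}(z)\le\Lambda-\frac{t\,\alpha^2}{4n\omega_nD^{2n+s}}\le\Lambda-\frac{\alpha^2}{4n\omega_nD^{2n+s+1}}\dist(z,U).
\]
By Lemma \ref{lem:slide}, $\frac12(U+C)\subseteq U$. Given $x\in U$ and $y\in C$, iteration shows that $y+2^{-j}(x-y)\in U$ for all $j\ge1$. Since $U$ is closed, $y\in U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
If $\Lambda<h_s(E)$, then $\F>0$ on subsets of $E$ of positive measure, so $\emptyset$ is the only solution of \eqref{GP}. If $\Lambda=h_s(E)$, the solutions are $\emptyset$ and the $s$-Cheeger sets, which exist by \ref{F:cheeger}. If $\Lambda>h_s(E)$, the minimum of $\F$ is negative, so every solution has positive measure.

Let $U$ be a solution of positive measure. By \eqref{eq:solcurv} and Lemma \ref{lem:hull}, the convex body $\co U\subseteq E$ satisfies $\kappa_s(\co U)\le\Lambda$. Proposition \ref{prop:contain} gives $\co U\subseteq U$. Hence $U$ is convex, $\kappa_s(U)\le\Lambda$, and $\partial U$ is of class $C^{1,s}$ by Lemma \ref{lem:C1s}. By Proposition \ref{prop:contain} again, $U$ is the largest convex body $C\subseteq E$ with $\kappa_s(C)\le\Lambda$. This property determines $U$ uniquely. Statements (i)--(iii) now follow from \ref{F:levels}.
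\end{proof}

\begin{thm}\label{thm:threshold}
For every convex body $E$,
\[
\Lambda_s(E)=\max\Big\{\frac{\Ps(E)}{|E|},\ \sup_{\partial E}H_E\Big\}.
\]
Moreover, $E$ is $s$-calibrable if and only if $\sup_{\partial E}H_E\le\Ps(E)/|E|$.
\end{thm}

\begin{proof}
Testing \eqref{eq:main} with $U=\emptyset$ gives $\Lambda_s(E)\ge\Ps(E)/|E|$, and Theorem \ref{thm:general} gives $\Lambda_s(E)\ge\kappa_s(E)=\sup_{\partial E}H_E$. Conversely, suppose that $\Lambda$ is finite and at least as large as both quantities. Then $\Lambda\ge h_s(E)$, and Theorem \ref{thm:convex} with $C=E$ shows that $U_\Lambda=E$. So \eqref{eq:main} holds.

Finally, let $\Lambda=\Ps(E)/|E|$. The set $E$ is $s$-calibrable exactly when $\F\ge0=\F(E)$ on its subsets, that is, when $\Lambda_s(E)\le\Lambda$.
\end{proof}

\begin{remark}[Convexity is needed]\label{rem:twoballs}
Let $\lambda:=\Ps(B_1)/\omega_n$. Computing the first variation of $\Ps(B_r)=r^{n-s}\Ps(B_1)$ gives $H_{B_1}=\frac{n-s}n\lambda$ on $\partial B_1$. Consider $E=B_1\cup B_2(x)$. As $|x|\to\infty$,
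\[
\kappa_s(E)\to\frac{n-s}{n}\,\lambda,\qquad\frac{\Ps(E)}{|E|}\to\frac{1+2^{n-s}}{1+2^n}\,\lambda ,
\]
while the competitor $U=B_2(x)$ gives $\liminf\Lambda_s(E)\ge\lambda$. So the formula of Theorem \ref{thm:threshold} fails for this smooth set when $|x|$ is large.
\end{remark}

\begin{cor}[Quasiconcave data]
Let $f\in L^1(\R^n)$ be nonnegative, not zero, and with convex superlevel sets $E_t=\{f>t\}$. For every $\Lambda>0$, the superlevel sets of every solution of \eqref{P} are convex up to null sets. Moreover,
\[
\Lambda_s(f)=\esssup_{0<t<\|f\|_\infty}\ \max\Big\{\frac{\Ps(E_t)}{|E_t|},\ \sup_{\partial E_t}H_{E_t}\Big\}.
\]
\end{cor}

\begin{proof}
For $0<t<\|f\|_\infty$ the convex set $E_t$ has finite positive measure, so it coincides with a convex body. For the other $t\ne0$ it is either null or $\R^n$, and it is then the only solution of its own problem \eqref{GP}. The assertions follow from \ref{F:levels} and Theorems \ref{thm:convex} and \ref{thm:threshold}. For a solution $u$, the remaining set $\{u>0\}$ is the increasing union of the convex sets $\{u>1/j\}$.
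\end{proof}

\end{document}
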